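\documentclass[pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Explicit stability ranges and uniqueness of two-dimensional quadratic solitons with fractional diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a rigorous stability theory for ground-state solitons of the two-dimensional second-harmonic-generating system with fractional diffraction, which were previously studied numerically. For every L\'evy index $2/3<\alpha\le2$ and every mismatch $Q$, the ground state with a given propagation constant $k$ is unique and nondegenerate. For $\alpha>1$ it is orbitally stable whenever $8k+Q>|Q|\sqrt{(3\alpha-2)/(2\alpha-2)}$. A wider range is obtained for $Q>0$ and $\alpha\ge6/5$; at $\alpha=2$ it covers the entire family. We prove the existence of the conjectured unstable branch near the edge of the spectrum, and show that all ground states with $\alpha\le1$ are linearly unstable, except in the scale-invariant case $\alpha=1$, $Q=0$. For $\alpha>1$ we also determine all minimizers of the Hamiltonian at fixed power: they appear at a sharp threshold, and each is unique and stable. The main tool is a convexity property of the least action, derived from the complex Pr\'ekopa theorem.
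\end{abstract}

\maketitle

\section{Introduction}

In a medium with quadratic ($\chi^{(2)}$) nonlinearity, the fundamental-frequency (FF) and second-harmonic (SH) waves can trap each other and form a two-dimensional (2D) soliton \cite{Torruellas,Buryak}. Fractional diffraction, which originates in Laskin's quantum mechanics \cite{Laskin} and admits an optical emulation \cite{Longhi}, replaces the transverse Laplacian by $-(-\Delta)^{\alpha/2}$, where $\alpha$ is the L\'evy index (LI). The two effects were combined in Ref.~\cite{1D} in one dimension, and by Sakaguchi and Malomed \cite{SM} in two.

The main free-space result of Ref.~\cite{SM} is a set of numerically generated families of ground-state (GS) solitons, at selected values of $\alpha$. Their simulated stability agrees with the Vakhitov--Kolokolov (VK) criterion \cite{VK}, according to which the power $P$ must grow with the propagation constant $k$. For nonzero mismatch, a threshold power was found and an unstable branch was conjectured. The sign of $dP/dk$ could be obtained analytically only from scaling, which is exact at zero mismatch.

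More is known for normal diffraction, $\alpha=2$. Variational stability arguments go back to Ref.~\cite{KR}, and the change of stability at a turning point of $P(k)$ was studied by asymptotic and numerical methods in Refs.~\cite{PBK,BKS}. Rigorous results on stable sets of ground states and on instability can be found in Refs.~\cite{Corcho,HI}. Very recently, Chen and Wang \cite{CW} proved uniqueness and nondegeneracy of positive solutions for arbitrary mismatch in dimensions up to five. Their proof uses the radial Green's function of the ordinary Laplacian, and their theorem does not determine the sign of $dP/dk$. For fractional diffraction, uniqueness and nondegeneracy of the GS of a single equation with a power nonlinearity are due to Frank, Lenzmann, and Silvestre \cite{FLS}, whose oscillation theorem concerns scalar operators.

The objective of this work is to treat the coupled fractional system at arbitrary mismatch. We prove that its GS is unique and nondegenerate (Theorem~\ref{T1}), justify the VK criterion (Theorem~\ref{T2}), determine the sign of $dP/dk$ outside a specified bounded interval (Theorem~\ref{T3}), and solve the minimization problem at fixed power (Theorem~\ref{T4}). No numerical computation is used.

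These results rest on the logarithmic concavity of a sharp Sobolev constant. Our model is the argument of Brascamp and Lieb \cite{BL}, who obtained convexity of an eigenvalue from log-concavity of multiple integrals. Here the eigenvalue is replaced by the norm of a trilinear form. To handle it we use two known facts about tensors: their norms can be recovered from symmetrized tensor powers \cite{Harrow,DM}, and they are multiplicative when the entries are nonnegative \cite{ZCH}. Since the plane of wave vectors is $\mathbb C$, the resulting integrals fall under Berndtsson's complex Pr\'ekopa theorem \cite{Berndtsson}. That theorem underlies related volume inequalities for complex convex bodies \cite{CE,Rotem}.

Section~\ref{model} sets out the model. Uniqueness and nondegeneracy are proved in Section~\ref{unique}, and stability is analyzed in Section~\ref{stab}. Section~\ref{concl} summarizes the results and the questions left open.

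\section{The model}
\label{model}

The FF and SH amplitudes, $U(\mathbf x,z)$ and $W(\mathbf x,z)$ with $\mathbf x\in\mathbb R^2$, obey the equations of Ref.~\cite{SM},
\begin{equation}
i\partial_zU=DU-WU^*,\qquad 2i\partial_zW=DW+QW-\tfrac12U^2,\qquad D=\tfrac12(-\Delta)^{\alpha/2}. \label{evol}
\end{equation}
The mismatch $Q$ is any real number. We assume $2/3<\alpha\le2$, so that the embedding $H^{\alpha/2}(\mathbb R^2)\subset L^3$ is subcritical, and work in the space $X=H^{\alpha/2}\times H^{\alpha/2}$ of pairs $\Phi=(U,W)$. The $L^2$ norm is $\|\cdot\|$, and a hat denotes the unitary Fourier transform. For $c>0$ we write
\[
\sigma_c(p)=\tfrac12|p|^\alpha+c,\qquad \|f\|_c^2=\int\sigma_c|\hat f|^2dp .
\]
The power and the Hamiltonian are
\begin{equation}
P=\|U\|^2+4\|W\|^2,\qquad H=\langle U,DU\rangle+\langle W,(D+Q)W\rangle-N,\qquad N=\mathrm{Re}\int W(U^*)^2d\mathbf x .
\end{equation}

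Stationary solutions $U=e^{ikz}u$, $W=e^{2ikz}w$ satisfy
\begin{equation}
(D+a)u=wu^*,\qquad (D+b)w=\tfrac12u^2,\qquad a=k,\quad b=4k+Q. \label{stat}
\end{equation}
We take $a,b>0$, that is, $k>k_0\equiv\max(0,-Q/4)$. Solutions of Eq.~(\ref{stat}) are critical points of the action
\[
S=H+kP=K-N,\qquad K=\|U\|_a^2+\|W\|_b^2 .
\]
A \emph{GS} is a nonzero solution in $X$ with the least action. Its \emph{orbit} consists of the pairs $(e^{i\vartheta}u(\mathbf x-\mathbf x_0),e^{2i\vartheta}w(\mathbf x-\mathbf x_0))$.

Define
\begin{equation}
\Lambda(a,b)=\sup\frac{|N|}{\|U\|_a^2\|W\|_b},\qquad m(a,b)=\Lambda^{-2}. \label{Lambda}
\end{equation}
Rescaling of $\mathbf x$ gives
\begin{equation}
m(a,b)=a^\gamma m(1,\beta),\qquad \gamma=3-2/\alpha,\qquad \beta=b/a. \label{scal}
\end{equation}
The inequality between arithmetic and geometric means yields
\begin{equation}
K\ge3(mN^2/4)^{1/3},\qquad\text{i.e.,}\qquad S\ge F(N)\equiv3(mN^2/4)^{1/3}-N. \label{AM}
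\end{equation}
This bound is sharp, because the amplitudes of $U$ and $W$ can be adjusted independently. Note that $F(2m)=m$ and $F'(2m)=0$.

Every nonzero solution of Eq.~(\ref{stat}) has $\|u\|_a^2=2\|w\|_b^2=N$, hence $S=N/2\ge m$ by Eq.~(\ref{Lambda}). Conversely, a pair with $K=3m$ and $N=2m$ minimizes $S-F(N)$, and therefore solves Eq.~(\ref{stat}). Such pairs exist by Lemma~\ref{L1} below. Thus they are precisely the GSs, and
\begin{equation}
S=m,\qquad \|u\|_a^2=N=2m,\qquad \|w\|_b^2=m. \label{GS}
\end{equation}

For a real GS, linearization of Eq.~(\ref{evol}) with a perturbation $\Psi_1+i\Psi_2$ of $(u,w)$ gives
\begin{equation}
\Gamma\partial_z\Psi_1=L_-\Psi_2,\quad \Gamma\partial_z\Psi_2=-L_+\Psi_1,\qquad
L_\pm=\begin{pmatrix}D+a\mp w&-u\\-u&D+b\end{pmatrix},\quad \Gamma=\mathrm{diag}(1,2). \label{lin}
\end{equation}
The GS is \emph{linearly unstable} if Eq.~(\ref{lin}) has a nonzero square-integrable solution proportional to $e^{\lambda z}$ with $\lambda>0$. It is \emph{orbitally stable} if, for each $\delta>0$, all solutions of Eq.~(\ref{evol}) that start sufficiently close to it in $X$ remain within distance $\delta$ of its orbit for all $z$. No symmetry is imposed on the perturbations.

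\section{Ground-state solitons and their uniqueness}
\label{unique}

\begin{theorem}\label{T1}
For $2/3<\alpha\le2$ and $a,b>0$, the GSs form a single orbit. It contains a positive, radial, nonincreasing pair $(u,w)$, which depends analytically on $(a,b)$. The kernel of $L_+$ is spanned by the two spatial derivatives of $(u,w)$. The operator $L_-$ is nonnegative, with kernel spanned by $(u,2w)$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Existence and shape of the solitons}

\begin{lemma}\label{L1}
If $K(\Phi_n)\to3m$ and $N(\Phi_n)\to2m$, then a subsequence of translates of $\Phi_n$ converges in $X$. In particular, GSs exist.
\end{lemma}

\begin{proof}
The sequence is bounded in $X$ and does not tend to zero in $L^3$. By Lions' lemma \cite{Lions}, a subsequence of translates has a weak limit $\Phi\ne0$. Weak convergence and local compactness in $L^3$ give $K(\Phi_n)=K(\Phi)+K(\Phi_n-\Phi)+o(1)$, and the same splitting for $N$. Put $s=K(\Phi)/(3m)\in(0,1]$. Equation (\ref{AM}) reads $|N|\le2m[K/(3m)]^{3/2}$, so $1\le s^{3/2}+(1-s)^{3/2}$. Hence $s=1$, and the convergence is strong.
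\end{proof}

The next lemma uses rearrangement in Fourier space, following Lenzmann and Sok \cite{LS}. We write $g^\sharp$ for the symmetric decreasing rearrangement of $g\ge0$; the rearrangement inequalities used below are standard \cite{LL}.

\begin{lemma}\label{L2}
The orbit of every GS contains a pair whose Fourier transforms are continuous, strictly positive, radial, and nonincreasing. Every GS belongs to $H^r\times H^r$ for all $r$.
\end{lemma}

\begin{proof}
In Fourier variables, $N=(2\pi)^{-1}\mathrm{Re}\iint\hat w(p+q)\hat u^*(p)\hat u^*(q)\,dp\,dq$, and
\begin{equation}
\sigma_a\hat u(p)=\frac1{2\pi}\int\hat w(p+q)\hat u^*(q)\,dq,\qquad \sigma_b\hat w=\frac1{4\pi}\,\hat u*\hat u. \label{four}
\end{equation}
Thus $\hat u$ and $\hat w$ are continuous. Replace them by $g=|\hat u|$ and $h=|\hat w|$, and then by $g^\sharp$ and $h^\sharp$. Neither step decreases $N$, the second by the Riesz inequality. The first step preserves $K$. The second strictly decreases it unless $g=g^\sharp$ and $h=h^\sharp$, since the symbols are strictly increasing in $|p|$. By Eq.~(\ref{AM}), neither $N$ nor $K$ can change. So $g$ and $h$ are radial and nonincreasing, and they too solve Eq.~(\ref{four}).

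Let $r_1,r_2>0$ be the radii of the supports of $g,h$. Equation (\ref{four}) gives $r_1=r_1+r_2$ and $r_2=2r_1$, so both radii are infinite. Since taking moduli did not change $N$, the phase factors $e_u=\hat u/g$ and $e_w=\hat w/h$ obey $e_w(p+q)=e_u(p)e_u(q)$ for all $p,q$. Hence $e_u/e_u(0)$ is a continuous character of $\mathbb R^2$. This means $e_u=e^{i\vartheta-ip\cdot\mathbf x_0}$ and $e_w=e^{2i\vartheta-ip\cdot\mathbf x_0}$, as required.

Finally, a product of two $H^r$ functions belongs to $H^{2r-1}$ if $0<r<1$, and to $H^r$ if $r>1$. Starting from $r=\alpha/2>1-\alpha$, iteration of Eq.~(\ref{stat}) gives arbitrary regularity.
\end{proof}

\subsection{Logarithmic concavity of the sharp constant}

We need the following form of Berndtsson's theorem \cite{Berndtsson}. \emph{Let $\Omega\subset\mathbb C$ be a domain, and let $\psi(\tau,p)$ be plurisubharmonic on $\Omega\times\mathbb C^n$, with $\psi(\tau,e^{i\vartheta}p)=\psi(\tau,p)$ for all real $\vartheta$. Then $-\ln\int_{\mathbb C^n}e^{-\psi(\tau,p)}dp$ is subharmonic in $\tau$.} If this function depends only on $\mathrm{Re}\,\tau$, it is therefore convex.

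To apply the theorem to a supremum, we first express the supremum through integrals. For a tensor $T\in\mathcal H_1\otimes\mathcal H_2\otimes\mathcal H_3$ over complex Hilbert spaces, let
\[
[T]=\sup_{\|f_j\|=1}|\langle f_1\otimes f_2\otimes f_3,T\rangle| .
\]
A triple $\varpi=(\varpi_1,\varpi_2,\varpi_3)$ of permutations of $n$ elements acts on $T^{\otimes n}$, with $\varpi_j$ permuting the $n$ copies of $\mathcal H_j$. Put $Z_\varpi(T)=\langle T^{\otimes n},\varpi T^{\otimes n}\rangle$, and let $M_n(T)$ be the average of $Z_\varpi(T)$ over all triples.

\begin{lemma}\label{L3}
$M_n(T)^{1/(2n)}\to[T]$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The average of $\varpi$ is the orthogonal projector $\Pi_n$ onto the product of the three symmetric tensor powers. So $M_n(T)=\|\Pi_nT^{\otimes n}\|^2$. Testing against $(f_1\otimes f_2\otimes f_3)^{\otimes n}$ gives $M_n(T)\ge[T]^{2n}$.

Suppose that each space has dimension $d<\infty$. The projector onto one symmetric power equals $\binom{n+d-1}{n}$ times the average, over unit vectors $f$, of the projector onto $f^{\otimes n}$ \cite{Harrow}. Therefore $M_n(T)\le(n+1)^{3d}[T]^{2n}$.

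In general, given $\delta>0$, project each factor onto a subspace of sufficiently large finite dimension $d$. This gives $T=T'+T''$ with $[T']\le[T]$ and $\|T''\|\le\delta$. Expand $(T'+T'')^{\otimes n}$. The image of a term under $\Pi_n$ is unchanged if we first symmetrize the $j$ positions occupied by $T'$. Its norm is thus at most $M_j(T')^{1/2}\delta^{n-j}$. Summation gives $M_n(T)^{1/2}\le(n+1)^{3d/2}([T]+\delta)^n$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{L4}
Let $s_j(t,p)$, $j=1,2,3$, be continuous on $I\times\mathbb R^2$, where $I$ is an open interval. Assume that they are radial in $p$, that $s_j\ge c(t)(1+|p|^\alpha)$ with $c(t)>0$, and that $\ln s_j$ is jointly convex in $(t,\ln|p|)$. Then
\[
\mathcal C(t)=\frac1{2\pi}\sup_{g_j\ge0}\frac{(g_1*g_2*g_3)(0)}{\prod_j\|s_j(t,\cdot)^{1/2}g_j\|}
\]
is log-concave on $I$.
\end{lemma}

\begin{proof}
The supremum is finite by the Sobolev inequality. For $\epsilon>0$, define a positive tensor in $L^2(\mathbb R^2)^{\otimes3}$ by
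\[
T_t(p_1,p_2,p_3)=\frac1{\pi\epsilon}e^{-|p_1+p_2+p_3|^2/\epsilon}\prod_{j=1}^3e^{-\epsilon|p_j|^2}s_j(t,p_j)^{-1/2}.
\]

\emph{Step 1: each $Z_\varpi(T_t)$ is log-concave.} Identify $\mathbb R^2$ with $\mathbb C$. For $p\ne0$, the function $\ln s_j(\mathrm{Re}\,\tau,p)$ is a convex function of the pluriharmonic functions $\mathrm{Re}\,\tau$ and $\ln|p|$. It is therefore plurisubharmonic, and by continuity it remains so across $p=0$. Hence $-\ln T_{\mathrm{Re}\,\tau}$ is plurisubharmonic. Now
\[
Z_\varpi(T_t)=\int_{\mathbb C^{3n}}\prod_{i=1}^nT_t(p_{1,i},p_{2,i},p_{3,i})\,T_t(p_{1,\varpi_1(i)},p_{2,\varpi_2(i)},p_{3,\varpi_3(i)})\,dp
\]
is positive and finite, and its integrand is invariant under a common rotation of all the $p_{j,i}$. Berndtsson's theorem gives the claim.

\emph{Step 2: passage to the norm.} Regard $T\otimes T'$ as a tensor with three factors $\mathcal H_j\otimes\mathcal H_j$. Then $Z_\varpi(T\otimes T')=Z_\varpi(T)Z_\varpi(T')$. For $t=(t_0+t_1)/2$, Step 1 and averaging over $\varpi$ give $M_n(T_{t_0}\otimes T_{t_1})\le M_n(T_t\otimes T_t)$. Using product test vectors and Lemma~\ref{L3}, we obtain
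\[
[T_{t_0}][T_{t_1}]\le[T_{t_0}\otimes T_{t_1}]\le[T_t\otimes T_t].
\]
The last quantity is at most $[T_t]^2$. Indeed, since $T_t\ge0$, unit vectors $f_j\in L^2(\mathbb R^4)$ satisfy
\[
\Big|\iint T_t(p)T_t(q)\prod_jf_j(p_j,q_j)\,dp\,dq\Big|\le[T_t]\int T_t(q)\prod_j\|f_j(\cdot,q_j)\|\,dq\le[T_t]^2 .
\]

\emph{Step 3: removal of $\epsilon$.} The weights $s_j$ are nondecreasing in $|p|$, since their logarithms are convex in $\ln|p|$ and bounded near $p=0$. For unit vectors $f_j\ge0$, put $g_j=e^{-\epsilon|p|^2}s_j^{-1/2}f_j$. Then $\|s_j^{1/2}g_j^\sharp\|\le\|s_j^{1/2}g_j\|\le1$. The integral $\int T_t\prod_jf_j$ is a Gaussian average of $(g_1*g_2*g_3)(q)$. By the Riesz inequality it is at most $(g_1^\sharp*g_2^\sharp*g_3^\sharp)(0)\le2\pi\mathcal C(t)$. Thus $[T_t]\le2\pi\mathcal C(t)$. Testing with fixed, continuous, compactly supported $g_j$ shows that $[T_t]\to2\pi\mathcal C(t)$ as $\epsilon\to0$.

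Consequently $\ln\mathcal C$ is midpoint concave. A fixed test triple shows that it is locally bounded below, so it is concave.
\end{proof}

For $s_1=s_2=\sigma_a$ and $s_3=\sigma_b$ we have $\mathcal C=\Lambda$. Indeed, for fixed $g_3$ the numerator is a symmetric form in $g_1,g_2$ with a nonnegative kernel, so it suffices to take $g_1=g_2$. The choice $s_3=\frac12|p|^\alpha+e^t$ is admissible, and it gives the property on which our stability ranges rest:
\begin{equation}
\ln m(a,b)\ \text{is a convex function of}\ \ln b. \label{convex}
\end{equation}

\subsection{Uniqueness and nondegeneracy}

\paragraph{Uniqueness.} Let $f$ be a real, smooth, compactly supported function of $\ell=\ln|p|$. Take $s_1=s_2=\sigma_ae^{tf+Ct^2}$ and $s_3=\sigma_b$. The Hessian of $\ln s_1$ in $(t,\ell)$ is
\[
\begin{pmatrix}2C&f'\\f'&(\ln\sigma_a)''+tf''\end{pmatrix}.
\]
Since $(\ln\sigma_a)''$ has a positive lower bound on the support of $f$, this matrix is nonnegative for large $C$ and small $|t|$. By Lemma~\ref{L4}, $\ln\mathcal C(t)$ has a supporting line at $t=0$, with some slope $c$. Thus every $\Phi$ with $N>0$ satisfies
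\begin{equation}
J(t,\Phi)\equiv\ln N-\ln\int\sigma_ae^{tf}|\hat U|^2dp-\ln\|W\|_b\le\ln\Lambda+ct+Ct^2. \label{support}
\end{equation}
For every GS, equality holds at $t=0$. The derivatives at $t=0$ must then agree:
\[
\int f\sigma_a|\hat u|^2dp=-2mc .
\]
The right-hand side does not depend on the GS. As $f$ is arbitrary, all the representatives supplied by Lemma~\ref{L2} have the same $\hat u$, and hence the same $\hat w$. There is only one orbit.

Denote this representative by $(u,w)$. Rearrangement in $\mathbf x$ does not increase $K$ for $\alpha\le2$, and does not decrease $N$. So $(|u|^\sharp,|w|^\sharp)$ is a GS too. Its Fourier transforms are real and have positive integrals against a Gaussian, so it coincides with $(u,w)$. The kernel $G_c$ of $(D+c)^{-1}$ is a positive mixture of Gaussians, by subordination. It is thus positive and strictly decreasing in $|\mathbf x|$, and Eq.~(\ref{stat}) gives $u,w>0$.

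\paragraph{Radial zero modes.} Suppose that $L_+(\phi,\psi)=0$ with $\phi,\psi$ real and radial. The identities $L_+(u,0)=(0,-u^2)$ and $L_+(0,w)=(-uw,u^2/2)$ give $\int u^2\psi=\int uw\phi=0$. Equivalently, $\langle w,(D+b)\psi\rangle=\langle u,(D+a)\phi\rangle=0$. For $\Phi_\delta=(u+\delta\phi,w+\delta\psi)$, Eq.~(\ref{GS}) then gives
\[
J(0,\Phi_\delta)=\ln\Lambda-\frac{\delta^2}{2m}\big\langle(\phi,\psi),L_+(\phi,\psi)\big\rangle+O(\delta^3)=\ln\Lambda+O(\delta^3).
\]
The right-hand side of Eq.~(\ref{support}) minus $J(t,\Phi_\delta)$ is a smooth nonnegative function of $(t,\delta)$ that vanishes at the origin. Its Hessian there is nonnegative and has zero $\delta\delta$ entry. The mixed entry must vanish as well:
\[
\int f\sigma_a\hat u\hat\phi\,dp=0\quad\text{for every }f .
\]
Since $\hat u>0$ and $\hat\phi$ is real and radial, $\phi=0$. Then $\psi=(D+b)^{-1}(u\phi)=0$.

\paragraph{Other zero modes.} We use the usual Perron--Frobenius argument. Let $\mathcal G$ be a diagonal $2\times2$ matrix of bounded symmetric integral operators with strictly positive kernels. Let $\mathcal V$ be a bounded symmetric matrix of nonnegative functions, with strictly positive off-diagonal entries. A nonzero nonnegative $L^2$ solution $\Psi_0$ of $\Psi=\mathcal G\mathcal V\Psi$ then has both components strictly positive. If such a $\Psi_0$ exists, it spans all solutions. To see this, note that a real solution obeys $|\Psi|\le\mathcal G\mathcal V|\Psi|$ componentwise, and pairing with $\mathcal V\Psi_0$ forces equality. The positive and negative parts of $\Psi$ are then solutions, and one of them vanishes. So no nonzero solution is orthogonal to $\Psi_0$.

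Consider zero modes of $L_+$ that are odd under reflection in a line $\mathbf e\cdot\mathbf x=0$. On the half-plane $\mathbf e\cdot\mathbf x>0$, the resolvents have the positive kernels $G_c(\mathbf x-\mathbf y)-G_c(\mathbf x-\bar{\mathbf y})$, where $\bar{\mathbf y}$ is the reflected point and $c=a,b$. The argument applies with $\mathcal V=\left(\begin{smallmatrix}w&u\\u&0\end{smallmatrix}\right)$ and $\Psi_0=-\partial_{\mathbf e}(u,w)$. Consequently, a zero mode orthogonal to both translation modes has no odd part under any reflection. It is radial, hence zero.

For $L_-$, apply the same argument on the whole plane, with $\mathcal G=\mathrm{diag}(G_{a+c},G_b)$, $\mathcal V=\left(\begin{smallmatrix}c-w&u\\u&0\end{smallmatrix}\right)$, $c>\max w$, and $\Psi_0=(u,2w)$. Moreover, $L_-\ge0$, because the GS minimizes $S-F(N)$, $F'(2m)=0$, and imaginary perturbations leave $N$ unchanged to first order.

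\paragraph{Dependence on parameters.} On real radial pairs, $L_+:X\to X^*$ is an injective compact perturbation of an isomorphism, so it is invertible. By Lemma~\ref{L1} and uniqueness, the orbit depends continuously on $(a,b)$. So does its representative, which is obtained by taking moduli in Fourier space. It therefore coincides locally with the analytic branch given by the implicit function theorem. This completes the proof of Theorem~\ref{T1}.

Differentiation of the critical value $m$ now gives
\begin{equation}
\partial_am=\|u\|^2,\qquad\partial_bm=\|w\|^2,\qquad m'(k)=P(k). \label{deriv}
\end{equation}
Here $m(k)=m(k,4k+Q)$, and $P(k)$ is the power of the GS $\Phi_k=(u,w)$.

\section{Stability of the solitons}
\label{stab}

\subsection{The Vakhitov--Kolokolov criterion}

\begin{theorem}\label{T2}
If $P'(k)<0$, the GS is linearly unstable. If $\alpha>1$ and $P'(k)>0$, it is orbitally stable.
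\end{theorem}

Given Theorem~\ref{T1}, this follows from the methods of Refs.~\cite{VK,Grillakis,Shatah}. We include the details.

\paragraph{Instability.} Put $\mathcal L_\pm=\Gamma^{-1/2}L_\pm\Gamma^{-1/2}$, $v=\Gamma^{1/2}(u,2w)$, and $\chi=\Gamma^{1/2}\partial_k\Phi_k$. Differentiation of Eq.~(\ref{stat}) gives $\mathcal L_+\chi=-v$, and $\langle\chi,v\rangle=P'/2<0$. The vector $g=\Gamma^{1/2}\Phi_k$ has $\langle g,\mathcal L_+g\rangle=-3m$. Choose $c$ so that $h=g-c\chi\perp v$. Then $\langle h,\mathcal L_+h\rangle=-3m+c^2P'/2<0$.

The essential spectrum of $\mathcal L_-$ starts at $\min(a,b/2)$. By Theorem~\ref{T1}, $\mathcal L_-$ is thus positive and boundedly invertible on $v^\perp$. Let $\Pi$ project onto $v^\perp$, and consider $\Pi\mathcal L_+\Pi+\lambda^2\mathcal L_-^{-1}$ on that subspace. Its essential spectrum is positive, and the bottom of its spectrum is negative at $\lambda=0$. The bottom is positive for large $\lambda$, since $\mathcal L_+-\mathcal L_-$ is bounded and $\mathcal L_-+\lambda^2\mathcal L_-^{-1}\ge2\lambda$. At some $\lambda>0$ there is therefore a zero mode $h_1$. It satisfies $\mathcal L_-\mathcal L_+h_1=-\lambda^2h_1$, and
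\[
\Psi_1=e^{\lambda z}\Gamma^{-1/2}h_1,\qquad\Psi_2=-\lambda^{-1}e^{\lambda z}\Gamma^{-1/2}\mathcal L_+h_1
\]
solve Eq.~(\ref{lin}).

\paragraph{The evolution for $\alpha>1$.} The Strichartz estimate \cite{COX,HS} states that
\[
\|e^{-izD}f\|_{L^q_zL^r_{\mathbf x}}\le C\|f\|_{\dot H^{(2-\alpha)/q}},\qquad 1/q+1/r=1/2,\quad q>2 .
\]
Choose $q$ so close to $2$ that $\alpha/2>1-\alpha/q$. Sobolev embedding then gives $\|e^{-izD}f\|_{L^qL^\infty}\le C\|f\|_{H^{\alpha/2}}$. Together with the product bound $\|fg\|_{H^s}\le C(\|f\|_{L^\infty}\|g\|_{H^s}+\|g\|_{L^\infty}\|f\|_{H^s})$, this makes the Duhamel map a contraction in $C_zX\cap L^q_zL^\infty$, on an interval determined by the $X$ norm of the input. The same bounds propagate higher regularity, so conservation of $P$ and $H$ follows by approximation. At fixed power, the Gagliardo--Nirenberg inequality bounds $|N|$ by a constant times the diffraction energy raised to the power $1/\alpha<1$. All solutions in $X$ are therefore global.

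\paragraph{Stability.} Let $m''(k)=P'(k)>0$, and take $k_\pm=k\pm\delta$ with small $\delta>0$. At $\Phi_k$ we have
\[
H+k_\pm P=m(k)\pm\delta m'(k)<m(k_\pm),\qquad 2m(k_-)<N<2m(k_+).
\]
These strict inequalities hold for nearby inputs too. During the evolution $N$ cannot reach $2m(k_\pm)$, since Eq.~(\ref{AM}) would then give $H+k_\pm P\ge m(k_\pm)$. Now take inputs converging to $\Phi_k$, and evaluate the solutions at arbitrary distances $z_n$. As $\delta$ is arbitrary, $N\to2m(k)$. By conservation, $S\to m(k)$, so $K\to3m(k)$. Lemma~\ref{L1} and uniqueness show that the distance to the orbit tends to zero. This proves Theorem~\ref{T2}.

\subsection{Stable and unstable parts of the soliton families}

For $\alpha>1$, let $R$ be the positive GS of the cubic equation $(-\Delta)^{\alpha/2}R+R=R^3$. It maximizes $\|R\|_{L^4}^2/\langle R,((-\Delta)^{\alpha/2}+1)R\rangle$ and is bounded \cite{FLS,Weinstein}. Define the finite constant
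\[
C_\alpha=\langle R^2,(-\Delta)^{\alpha/2}R^2\rangle/\|R^2\|^2 .
\]

\begin{theorem}\label{T3}
In parts (a)--(d), let $1<\alpha\le2$.

(a) For any $Q$, one has $P'(k)>0$ if
\begin{equation}
k>\frac18\left(|Q|\sqrt{\frac{3\alpha-2}{2\alpha-2}}-Q\right). \label{range1}
\end{equation}

(b) For $Q>0$ and $\alpha\ge6/5$, one has $P'(k)>0$ if
\begin{equation}
k\ge\frac Q4\,\frac{2-\alpha}{3\alpha-2}. \label{range2}
\end{equation}

(c) For $Q>0$ and $\alpha<2$, one has $P(k)\to\infty$ as $k\to0$, and $P'(k)<0$ if
\begin{equation}
k\le\frac Q{4+C_\alpha}\,\frac{2-\alpha}{3\alpha-2}. \label{range3}
\end{equation}

(d) For $Q<0$, one has $P(k)\to\infty$ as $k\to|Q|/4$, and $P'(k)<0$ if $\beta=4-|Q|/k$ satisfies
\begin{equation}
\beta\le1,\qquad(4-\beta)\beta^{1/\alpha-1}\ge18\alpha-33/2. \label{range4}
\end{equation}
This includes all $k$ sufficiently close to $|Q|/4$.

(e) For $2/3<\alpha\le1$, one has $P'(k)<0$ for all $k>k_0$, unless $\alpha=1$ and $Q=0$, in which case $P$ is constant.
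\end{theorem}

By Theorem~\ref{T2}, the GS is orbitally stable in cases (a) and (b), and linearly unstable wherever $P'<0$. The table evaluates the stability bounds, rounded upward, at the LI values used for the families in Ref.~\cite{SM} and at $\alpha=2$.
\begin{center}
\begin{tabular}{c|ccc}
$\alpha$&$Q=+1$&$Q=0$&$Q=-1$\\\hline
$1.1$&\ $k\ge0.194$\ &\ all $k>0$\ &\ $k\ge0.444$\\
$1.5$&$k\ge0.05$&all $k>0$&$k\ge0.323$\\
$2$&all $k>0$&all $k>0$&$k\ge0.302$
\end{tabular}
\end{center}
The parameters of the stable example in Fig.~1 of Ref.~\cite{SM}, namely $\alpha=1.5$, $Q=1$, $k=0.0583$, lie in the proved range. Parts (b) and (c) also show that, for $Q>0$, the unstable region shrinks in proportion to $2-\alpha$ as normal diffraction is approached.

\subsubsection{The slope of the power}

By Eqs.~(\ref{scal}), (\ref{GS}), and (\ref{deriv}),
\begin{equation}
\theta(\beta)\equiv\frac{\partial\ln m}{\partial\ln b}=\frac{b\|w\|^2}{\|w\|_b^2}\in(0,1),\qquad
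\omega\equiv\frac{\gamma-\theta}2=\frac{a\|u\|^2}{\|u\|_a^2}\in(0,1).
\end{equation}
A dot will denote $d/d\ln\beta$. Put $\nu=-Q/b=4/\beta-1$. Along a family with fixed $Q$, we have $d\ln\beta/d\ln k=\nu$ and $d\nu/d\ln k=-\nu(1+\nu)$. Differentiating Eq.~(\ref{scal}) twice gives
\begin{equation}
\frac{kP}m=\gamma+\nu\theta,\qquad
\frac{k^2P'}m=(\gamma-1)(\gamma+2\nu\theta)-\nu^2\big[\theta(1-\theta)-\dot\theta\big]. \label{slope}
\end{equation}

\begin{lemma}\label{L5}
Put $A=\theta(1-\theta)$ and $B=2\omega(1-\omega)$. Then
\begin{equation}
0\le\dot\theta\le\frac{AB}{A+B},\qquad\theta(1)=\frac\gamma3. \label{two}
\end{equation}
If $\alpha>1$, then also
\begin{equation}
\theta\ge\frac\beta{\beta+C_\alpha},\qquad\dot\theta\le\frac\theta\alpha,\qquad\theta(0+)=0. \label{more}
\end{equation}
In that case $m(1,\beta)\ge c\beta$ for all $\beta$, and $m(1,\beta)\ge c_\eta\beta^\eta$ for $\beta\le1$ and each $\eta\in(0,1)$, with positive constants $c,c_\eta$.
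\end{lemma}

\begin{proof}
The bound $\dot\theta\ge0$ is Eq.~(\ref{convex}). Using the GS at $(a,b)$ as a trial pair in Eq.~(\ref{Lambda}) gives
\[
\ln\frac{m(ae^s,be^t)}{m(a,b)}\le2\ln(1-\omega+\omega e^s)+\ln(1-\theta+\theta e^t).
\]
The two sides agree to first order at $s=t=0$. Hence $\dot\theta(t-s)^2\le Bs^2+At^2$, and minimization with $t-s=1$ gives the upper bound in Eq.~(\ref{two}). When $a=b$, Eq.~(\ref{stat}) implies $(D+a+u/\sqrt2)(u/\sqrt2-w)=0$. Thus $u=\sqrt2w$, so $\omega=\theta=\gamma/3$.

Now let $\alpha>1$, and put $c_a=\sup\|U\|_{L^4}^2/\|U\|_a^2$. The trial pair $U=R((2a)^{1/\alpha}\mathbf x)$, $W=U^2$, and the Cauchy--Schwarz inequality at the GS give, respectively, the two bounds
\[
c_a(b+C_\alpha a)^{-1/2}\le\Lambda\le c_a\|w\|/\|w\|_b=c_a(\theta/b)^{1/2}.
\]
These prove the first inequality in Eq.~(\ref{more}) and the bound $m(1,\beta)\ge c\beta$.

Next, keep $U=u$ fixed and optimize over $W$. With $\rho=u^2$, this gives
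\[
m(a,b')^{-1}\ge\|u\|_a^{-4}\int\hat\rho^2\sigma_{b'}^{-1}dp,
\]
with equality at $b'=b$. Put $\xi=b/\sigma_b$, and let $\mathbb E$ be the average with weight $\hat\rho^2\xi\,dp$. Comparing the first and second derivatives of the logarithms with respect to $\ln b'$, we find
\[
\theta=\mathbb E\xi,\qquad\dot\theta\le\theta+\theta^2-2\mathbb E\xi^2 .
\]
By Lemma~\ref{L2}, $\hat\rho$ is a convolution of positive radial nonincreasing functions, so it has the same properties. Chebyshev's inequality for the finite measure $\xi^2dp$ therefore gives
\[
\frac{\mathbb E\xi^2}{\mathbb E\xi}=\frac{\int\hat\rho^2\xi^3dp}{\int\hat\rho^2\xi^2dp}\ge\frac{\int\xi^3dp}{\int\xi^2dp}=1-\frac1\alpha .
\]
Hence $\dot\theta\le\theta(2/\alpha-1+\theta)$. Averaging this with $\dot\theta\le\theta(1-\theta)$ proves $\dot\theta\le\theta/\alpha$.

Finally, let $a=1$ and $r=\alpha(1-\eta)/2\in(0,1)$. The inequality $\beta^\eta|p|^{2r}\le C\sigma_\beta$ and Sobolev embedding give $\|W\|_{L^{2/(1-r)}}\le C\beta^{-\eta/2}\|W\|_\beta$. Also $\|U\|_{L^{4/(1+r)}}\le C\|U\|_a$, since $2<4/(1+r)<4$. H\"older's inequality yields $m(1,\beta)\ge c_\eta\beta^\eta$. On the other hand, monotonicity of $\theta$ gives $m(1,\beta)\le m(1,1)\beta^{\theta(0+)}$ for $\beta\le1$. So $\theta(0+)\le\eta$ for every $\eta\in(0,1)$.
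\end{proof}

\subsubsection{Proof of Theorem~\ref{T3}}

(a) Drop $\dot\theta\ge0$ in Eq.~(\ref{slope}) and complete the square:
\[
\frac{k^2P'}m\ge\left(\nu\theta+\gamma-1-\frac\nu2\right)^2+\frac{16(\gamma-1)kb-Q^2}{4b^2}.
\]
Since $16kb=(8k+Q)^2-Q^2$, the last term is positive when $8k+Q>|Q|\sqrt{\gamma/(\gamma-1)}$. This is Eq.~(\ref{range1}).

(b) For $Q>0$ we have $-1<\nu<0$, and the same lower bound can be written as
\[
\frac{k^2P'}m\ge(\gamma-1)(\gamma-2|\nu|)+|\nu|(1-\theta)\big[2(\gamma-1)-|\nu|\theta\big].
\]
Condition (\ref{range2}) means $|\nu|\le\gamma/2$, while $\alpha\ge6/5$ means $\gamma/2\le2(\gamma-1)$. The first term is then nonnegative and the second is positive.

(c) By Eq.~(\ref{two}), the square bracket in Eq.~(\ref{slope}) is at least $A^2/(A+B)>0$. So $P'<0$ whenever $|\nu|\theta\ge\gamma/2$. Equation (\ref{more}) gives $|\nu|\theta\ge Q/[Q+(4+C_\alpha)k]$, which is at least $\gamma/2$ under condition (\ref{range3}). Further, $P\ge(\gamma-1)m/k\ge c(\gamma-1)Qk^{\gamma-2}$, which diverges as $k\to0$.

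(d) For $\beta\le1$, Lemma~\ref{L5} gives $(\gamma/3)\beta^{1/\alpha}\le\theta\le\gamma/3$. Also $A+B=\gamma-\theta^2-2\omega^2\le\gamma-\gamma^2/3$, because $\theta+2\omega=\gamma$. Therefore $A^2/(A+B)\ge\theta^2(3-\gamma)/(3\gamma)$. With $\zeta=\nu\theta/\gamma$, Eq.~(\ref{slope}) gives
\[
\frac{k^2P'}m\le\frac{\gamma(3-\gamma)}3\left[3(\alpha-1)(1+2\zeta)-\zeta^2\right].
\]
The bracket is negative for $\zeta\ge6(\alpha-1)+1/2$. Since $\zeta\ge(4-\beta)\beta^{1/\alpha-1}/3$, condition (\ref{range4}) suffices. As $\beta\to0$, we have $P\ge4\theta m/b\ge c\beta^{1/\alpha+\eta-1}$, which diverges if $\eta<1-1/\alpha$.

(e) Since $A<\theta$ and $B<\gamma-\theta$, Eq.~(\ref{two}) implies $\dot\theta<\theta(\gamma-\theta)/\gamma$. Substitution in Eq.~(\ref{slope}) gives
\[
\frac{k^2P'}m\le\frac{\gamma-1}\gamma\left(\frac{kP}m\right)^2,
\]
with equality exactly when $Q=0$. Here $0<\gamma\le1$, and $\gamma=1$ only at $\alpha=1$. This completes the proof. \hfill$\square$

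\medskip
In cases (c) and (d), $P(k)$ diverges at both ends of the family; at large $k$ this follows from $P\sim k^{\gamma-1}$. It therefore has a positive minimum $P_{\rm thr}$. No GS has a smaller power, and every larger power is carried by at least two GSs. Together with the instability near $k_0$, this establishes the threshold and the unstable branch anticipated in Ref.~\cite{SM}. By analyticity, $P'$ has finitely many zeros, all between the unstable and stable ranges of Theorem~\ref{T3}.

\subsection{Solitons with a fixed power}

Since several GSs may carry the same power, it remains to identify those that minimize the Hamiltonian.

\begin{theorem}\label{T4}
Let $1<\alpha\le2$, and define $P_*=\inf_{k>k_0}m(k)/(k-k_0)$.

(a) Suppose that $Q<0$, or that $Q>0$ and $\alpha<2$. The infimum is attained at a unique $k_*>k_0$, and $P_*=P(k_*)>P_{\rm thr}$. The Hamiltonian attains its minimum at power $P_0>0$ if and only if $P_0\ge P_*$.

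(b) In the remaining cases, set $k_*=0$. The minimum is attained if and only if $P_0>P_*$. Here $P_*=0$ for $Q=0$, and $P_*>0$ for $Q>0$, $\alpha=2$.

Whenever the minimum is attained, the minimizers form exactly one orbit, that of $\Phi_k$ with the unique $k\ge k_*$ such that $P(k)=P_0$. It has $P'(k)>0$ and is orbitally stable.
\end{theorem}

\begin{proof}
Put $\mu=m/(k-k_0)$ and $\kappa=P/\mu$, so that $d\ln\mu/d\ln(k-k_0)=\kappa-1$. By Eq.~(\ref{slope}),
\begin{equation}
\kappa=\gamma-\frac{\theta Q}{4k+Q}\quad(Q\ge0),\qquad\kappa=\gamma-\frac{(\gamma-\theta)|Q|}{4k}\quad(Q<0). \label{kappa}
\end{equation}
As $k$ grows, $\beta$ decreases for $Q>0$ and increases for $Q<0$. Thus $\dot\theta\ge0$ implies $\kappa'>0$ for either sign of $Q\ne0$. At infinity, $\kappa\to\gamma>1$. By Eq.~(\ref{more}), its limit at $k_0$ is $\gamma-1$ for $Q>0$, and $0$ for $Q<0$.

In case (a), $\kappa$ therefore crosses $1$ exactly once, at a point $k_*$, which is the unique minimum point of $\mu$. In case (b), $\kappa>1$ throughout, so the infimum of $\mu$ is its unattained limit at $k=0$. This limit is zero for $Q=0$ by scaling. For $Q>0$ and $\alpha=2$ it is positive, because $m(1,\beta)\ge c\beta$. In all cases $P=\kappa\mu$ has a positive derivative at every admissible $k\ge k_*$. In particular, $P_{\rm thr}<P_*$ in case (a).

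Now take any pair with power $P_0$. If $N>2m(k_0+)$, choose $k$ so that $N=2m(k)$. Equation (\ref{AM}) gives
\begin{equation}
H+k_0P_0\ge g(k)\equiv m(k)-(k-k_0)P_0, \label{g}
\end{equation}
with equality only for a GS at that $k$. If $0<N\le2m(k_0+)$, Eq.~(\ref{AM}) gives $H+kP_0\ge N/2$ for all $k>k_0$, so $H+k_0P_0>0$. If $N\le0$, the same conclusion follows directly from the definition of $H$. On the other hand, $H+k_0P_0$ can be made arbitrarily close to zero by a broad beam with a single component, FF for $Q\ge0$ and SH for $Q<0$.

If $g>0$ everywhere, the infimum of $H+k_0P_0$ is thus zero and is not attained. This covers $P_0<P_*$, and also $P_0=P_*$ in case (b). If $P_0=P_*$ in case (a), then $g\ge0$ vanishes only at $k_*$, and the minimizers are the orbit of $\Phi_{k_*}$.

If $P_0>P_*$, the function $g$ takes negative values, while $g(k_0+)\ge0$ and $g(\infty)=\infty$. At any of its minimum points, $P(k)=P_0>\mu(k)$. Hence $\kappa>1$ and $k>k_*$, so that point is unique. The corresponding GS attains the bound (\ref{g}), and no other orbit attains the minimum. Stability follows from Theorem~\ref{T2}.
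\end{proof}

For example, at $\alpha=2$ and $Q<0$, the value $\theta(1)=2/3$ in Eq.~(\ref{kappa}) gives $k_*=|Q|/3$ exactly. The solitons with $(1+\sqrt2)|Q|/8<k<|Q|/3$ are then orbitally stable, although they do not minimize the Hamiltonian at their power.

\section{Conclusion}
\label{concl}

We have proved that the GS solitons of the 2D fractional $\chi^{(2)}$ system form a single analytic, nondegenerate family for each $2/3<\alpha\le2$ and each mismatch. Their stability is decided by the VK slope wherever it is nonzero. Convexity of the least action in logarithmic variables gives explicit stability ranges without knowledge of the soliton's profile, as well as a complete description of the minimizers at fixed power. Complementary estimates establish the unstable branch for $\alpha>1$ and the instability for $\alpha\le1$, apart from the scale-invariant case.

Several questions are not settled here. Between the stable and unstable ranges of Theorem~\ref{T3}, we have shown that the turning points of $P(k)$ are finite in number, but not that there is only one. Stability exactly at those points is also left open. Our uniqueness theorem concerns GSs, whereas at $\alpha=2$ uniqueness is known among all positive solutions \cite{CW}. Finally, it would be interesting to extend the analysis to the tilted and trapped solitons of Ref.~\cite{SM}. The former require a different argument, because the tilt breaks the rotational invariance used in Lemma~\ref{L4}.

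\end{document}
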